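\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\W}{\mathrm{W}}
\DeclareMathOperator{\Res}{Res}

\title{Parameterized Complexity of Counting Linear Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adapting an idea from Ren's work on pattern avoidance in rooted forests, we answer questions of Eiben, Ganian, Kangas, and Ordyniak on counting the linear extensions of a poset. We show that this problem is $\#\W[t]$-hard for every $t$ when parameterized by the width $w$, and that the exponent of the classical $|P|^{O(w)}$ algorithm is optimal up to a constant factor under the Exponential Time Hypothesis. We also show that the problem is $\#\W[1]$-hard when parameterized by the treedepth of the comparability graph, but fixed-parameter tractable when parameterized by the vertex cover number of the cover graph. Each proof attaches $n$ new elements to a poset, treats the result as an algebraic function of $n$, and evaluates it at a negative integer.
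\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A \emph{linear extension} of a finite poset $P$ is a total order on its elements that respects the relations of $P$. We write $e(P)$ for the number of linear extensions. Brightwell and Winkler showed in 1991 in \cite{BW} that computing $e(P)$ is $\#\mathrm P$-complete, and Dittmer and Pak extended this in \cite{DP} to posets of height two and to posets of dimension two. For general posets, the running time of roughly $2^{|P|}$ was improved only recently, by Oka in \cite{O}.

Some natural classes of posets do admit polynomial-time algorithms. A classical example, studied by Atkinson and Chang in \cite{AC}, is the class of posets of width at most $w$. Such a poset has at most $(|P|+1)^w$ order ideals, so dynamic programming over ideals computes $e(P)$ in time $|P|^{O(w)}$. Kangas, Hankala, Niinim\"aki, and Koivisto obtained the same bound in \cite{KHNK} when $w$ is instead the treewidth of the cover graph. In both cases the exponent grows with $w$. One would prefer the problem to be \emph{fixed-parameter tractable}, meaning solvable in time $f(w)|P|^{O(1)}$ for a computable function $f$. In 2016, Eiben, Ganian, Kangas, and Ordyniak proved the following.

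\begin{thm}[\cite{EGKO}]
\label{egko}
Unless $\mathrm{FPT}=\W[1]$, computing $e(P)$ is not fixed-parameter tractable with respect to the treewidth of the cover graph. It is fixed-parameter tractable with respect to the treewidth of the incomparability graph.
\end{thm}

They left open the other standard parameters, including the width. To our knowledge, these cases have remained open.

\begin{quest}[\cite{EGKO}]
\label{egkoq}
Is computing $e(P)$ fixed-parameter tractable with respect to
\begin{enumerate}
\item[(i)] the width of $P$;
\item[(ii)] the treewidth of the comparability graph, or the treedepth of the comparability graph or of the cover graph;
\item[(iii)] the vertex cover number of either of these graphs?
\end{enumerate}
\end{quest}

We settle all three parts. Our main result answers part (i) in the negative, under the usual assumptions of parameterized complexity. All hardness statements in this paper refer to parameterized Turing reductions.

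\begin{thm}
\label{width}
Computing $e(P)$ is $\#\W[t]$-hard for every $t\ge1$ when parameterized by the width $w$ of $P$. Under the Exponential Time Hypothesis, it cannot be done in time $f(w)|P|^{o(w)}$ for any computable $f$. Both statements remain true if $w$ is the sum of the width and the treewidth of the cover graph.
\end{thm}

Thus the exponents of both algorithms above are optimal up to a constant factor. The last sentence of Theorem \ref{width} also strengthens the first half of Theorem \ref{egko}. Part (ii) has a negative answer as well. The treedepth of the comparability graph is the largest of the three parameters listed there, so one statement covers all of them.

\begin{thm}
\label{depth}
Computing $e(P)$ is $\#\W[1]$-hard when parameterized by the treedepth of the comparability graph of $P$.
\end{thm}

In contrast, the answer to part (iii) is positive, even for a more general parameter.

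\begin{thm}
\label{cover}
Suppose that one can delete at most $k$ vertices from the cover graph of $P$ so that every remaining component has at most $k$ vertices. Then $e(P)$ can be computed in time $f(k)|P|^{O(1)}$, where $f$ is computable. In particular, computing $e(P)$ is fixed-parameter tractable with respect to the vertex cover number of the cover graph.
\end{thm}

Together, these theorems decide every combination of the parameters in Question \ref{egkoq} with the height, the dimension, and the treewidth of the cover graph.

\begin{cor}
\label{class}
Consider the following nine parameters: the width, the height, the dimension, and the treewidth, treedepth, and vertex cover number of each of the cover graph and the comparability graph. Parameterize the computation of $e(P)$ by the sum of a nonempty set $S$ of them. The problem is fixed-parameter tractable if
\begin{itemize}
\item $S$ contains a vertex cover number, or
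\item $S$ contains the width together with the height, a treedepth, or the treewidth of the comparability graph.
\end{itemize}
For every other $S$, it is $\#\W[1]$-hard.
\end{cor}

Our method comes from Ren's proof in \cite[Section 4.3]{R} that super-strong c-forest-Wilf equivalences are trivial. Ren attaches $n$ copies of a chain to a poset and observes that the normalized number of linear extensions is a polynomial in $n$. He then changes variables, cancels a common factor, and substitutes $x=-1$. This value counts nothing, but it isolates a single term of a sum because $\binom{x+s}s$ vanishes there for all $s>0$. We use this idea in three forms. For Theorem \ref{width}, the same binomial coefficients are the eigenvalues of an operator that we realize inside a poset, and we reach $-1$ by working modulo a prime. For Theorem \ref{depth}, we read the answer from a pole at a negative integer. For Theorem \ref{cover}, the values at negative integers turn out to be the ones we can compute, and we interpolate back to $n=0$.

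Several other ingredients are also borrowed. Interpolation in counting reductions goes back to Valiant \cite{V}, and Arenas, Schild, and Subercaseaux recently used gadget amplification for problems of counting orderings in \cite{ArSS}. Counting linear extensions modulo many primes is the strategy of \cite{BW}, and Dittmer and Pak used it to simulate circuits in \cite{DP}. Our grid systems are a variant of the grid tiling problem of Marx \cite{M}. The sources of the recurrence behind Theorem \ref{cover} are given in Section \ref{alg}.

Section \ref{def} fixes terminology and states the results that we quote. In Section \ref{hard}, we express a hard counting problem as a coefficient of a product of binomials and then extract this coefficient in two ways, proving Theorems \ref{width} and \ref{depth}. In Section \ref{alg}, we prove Theorem \ref{cover} and deduce Corollary \ref{class}.

\section{Definitions and Notations}
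\label{def}

We write $[q]=\{1,\ldots,q\}$. For variables $g_1,\ldots,g_r$ and a vector $a$ of integers, we write $g^a=g_1^{a_1}\cdots g_r^{a_r}$ and $|a|=a_1+\cdots+a_r$, and $[g^a]F$ is the coefficient of $g^a$ in $F$.

\begin{defn}
The \emph{width} and \emph{height} of a poset are the largest sizes of an antichain and of a chain. Its \emph{dimension} is the least number of linear extensions whose intersection is the poset. The \emph{comparability graph} joins two elements when they are comparable. The \emph{cover graph} is the subgraph that joins $x<y$ only when no element lies strictly between them.
\end{defn}

\begin{defn}
The \emph{treedepth} of a one-vertex graph is $1$. The treedepth of a larger connected graph is one more than the least treedepth obtainable by deleting a vertex, and the treedepth of a disconnected graph is the maximum over its components. The \emph{vertex cover number} is the least number of vertices meeting every edge.
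\end{defn}

Treewidth has its usual meaning and is at most the treedepth. None of these three graph parameters increases on passing to a subgraph.

We use three known facts about posets. First, $e(P)/|P|!$ is the volume of the set of order-preserving maps $P\to[0,1]$ \cite{S}. Second, the dimension is at most the width \cite{D}. Third, the dimension is bounded by a computable function of the height and the treewidth of the cover graph \cite{J}. The last two are needed only for Corollary \ref{class}.

\begin{defn}
A \emph{parameterized Turing reduction} solves an instance of size $N$ and parameter $k$ in time $f(k)N^{O(1)}$, using oracle queries whose parameters are at most $f(k)$, where $f$ is computable.
\end{defn}

Our reductions will in fact run in polynomial time. We need only the following facts about the classes $\#\W[t]$ and the Exponential Time Hypothesis.

\begin{thm}[\cite{FG,CHKX}]
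\label{known}
The following hold.
\begin{enumerate}
\item[(i)] Counting the $k$-cliques of a graph, with parameter $k$, is $\#\W[1]$-hard.
\item[(ii)] Counting the satisfying assignments of a Boolean formula that have exactly $k$ true variables, with parameter $k$, is $\#\W[t]$-hard for every $t\ge1$.
\item[(iii)] Under the Exponential Time Hypothesis, no algorithm decides whether an $N$-vertex graph has a $k$-clique in time $f(k)N^{o(k)}$ with $f$ computable.
\end{enumerate}
\end{thm}

\section{Hardness of Counting Linear Extensions}
\label{hard}

Subsection \ref{grid} converts the problems in Theorem \ref{known} into the extraction of one coefficient of a product of binomials. We carry out this extraction with posets of small width in Subsection \ref{smallwidth} and with posets of small treedepth in Subsection \ref{smalldepth}.

\subsection{Grid systems and products of binomials}
\label{grid}
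\hspace*{\fill} \\
Both reductions pass through the following problem.

\begin{defn}
A \emph{grid system} consists of a grid graph with $k$ rows and $m$ columns, an alphabet $[q]$ with $q\ge2$, and, for each vertex $u$, a set $L_u$ of maps from the edges at $u$ to $[q]$. A \emph{solution} is a labeling of all edges by $[q]$ whose restriction to the edges at $u$ lies in $L_u$ for every $u$. We let $Z$ denote the number of solutions.
\end{defn}

Since $|L_u|\le q^4$, a grid system has size polynomial in $kmq$. We let $M=km$ be the number of vertices and $E$ the number of edges. We number the vertices $1,\ldots,M$ column by column, so that adjacent vertices differ by at most $k$.

\begin{lem}
\label{togrid}
The following can be constructed in polynomial time.
\begin{enumerate}
\item[(i)] Given a graph with at least $k\ge2$ vertices, a grid system with $k$ rows and $k$ columns for which $Z$ is $k!$ times the number of $k$-cliques.
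\item[(ii)] Given a Boolean formula with at least $k\ge1$ variables, a grid system with $k+1$ rows for which $Z$ is the number of satisfying assignments with exactly $k$ true variables.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), take the vertices of the graph as the alphabet. In row $i$ and column $j$, require the horizontal edges to share a label $x$ and the vertical edges to share a label $y$. Require also that $x=y$ if $i=j$, and that $x$ and $y$ are adjacent if $i\ne j$. Solutions then correspond to sequences of $k$ pairwise adjacent vertices.

For (ii), number the variables, push all negations to the leaves, and number the leaves $1,\ldots,m$ from left to right. Evaluate the formula from left to right, skipping the remaining inputs of a gate as soon as its value is determined. The current leaf and its truth value determine either the next leaf to be read, which lies further right, or the value of the formula. Hence the evaluation has a state in $[m]\cup\{\text{true},\text{false}\}$, starting at $1$.

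Use columns $0,\ldots,m$ and an alphabet large enough to encode a variable or a state. For $i\le k$, require all horizontal edges in row $i$ to carry the same variable $x_i$. In column $0$, the edge below row $i$ also carries $x_i$, which allows us to require $x_1<\cdots<x_k$. In column $j\ge1$, the edge below row $i$ records whether the variable at leaf $j$ is among $x_1,\ldots,x_i$. The horizontal edges of the last row carry the state, beginning with $1$. The vertex of this row in column $j$ updates the state if it equals $j$, using the bit above it, and otherwise leaves it unchanged. In column $m$, we require the resulting state to be true. Each of these conditions concerns the edges at a single vertex. All labels are determined by $x_1<\cdots<x_k$, and they form a solution exactly when setting only these variables to true satisfies the formula.
\end{proof}

\begin{lem}
\label{tobinom}
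Given a grid system, one can construct in polynomial time positive integers $b_1,\ldots,b_M$ and a list $\mathcal B$ of triples $(u,v,j)$ with the following properties.
\begin{enumerate}
\item[(i)] In each triple, $u\in[M]$, $j\ge1$, and either $v=\infty$ or $u<v\le\min(u+k,M)$.
\item[(ii)] The integers $b_u$ and $d=\sum_{(u,v,j)\in\mathcal B}j$ are bounded by a polynomial in $kmq$.
\item[(iii)] For every $\theta$, the polynomial
\[F_\theta=\prod_{(u,v,j)\in\mathcal B}\bigl(t_v^j-\theta t_u^j\bigr)\]
satisfies $[t_1^{b_1}\cdots t_M^{b_M}]F_\theta|_{t_\infty=1}=(-\theta)^{E+M}Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Color the horizontal edges alternately $0$ and $1$ along each row, and the vertical edges alternately $2$ and $3$ along each column. The edges $e$ at any vertex then have distinct colors $c(e)$. Let $B=q^2+1$ and $C=3B^8$. For $x\in[q]$ and $X\subseteq[q]$, define
\[\lambda_e(x)=B^{2c(e)}(1+Bx),\qquad\lambda_e(X)=\sum_{x\in X}\lambda_e(x).\]
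In base $B$, the number $\lambda_e(X)$ has the digits $|X|$ and $\sum_{x\in X}x$ in positions $2c(e)$ and $2c(e)+1$. In particular, $\sum_{e\ni u}\lambda_e([q])<B^8$ for each $u$. Let $\sigma_{u,e}$ be $1$ if $u$ is the smaller endpoint of $e$ and $-1$ if it is the larger one. For $\rho\in L_u$, set
\[\mu_u(\rho)=C-\sum_{e\ni u}\sigma_{u,e}\lambda_e(\rho(e)),\]
so that $2B^8<\mu_u(\rho)<4B^8$.

The list $\mathcal B$ contains $(u,v,\lambda_e(x))$ for every edge $e=uv$ with $u<v$ and every $x\in[q]$. It also contains $(u,\infty,\mu_u(\rho))$ for every $u$ and every $\rho\in L_u$. Let $b_u$ be $C$ plus the sum of $\lambda_e([q])$ over the edges whose larger endpoint is $u$. Properties (i) and (ii) are immediate.

A term in the expansion of $F_\theta$ is specified by the factors in which we choose $-\theta t_u^j$, that is, by sets $X_e\subseteq[q]$ and $Y_u\subseteq L_u$. The exponent of $t_u$ in this term equals $b_u$ exactly when
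\[\sum_{e\ni u}\sigma_{u,e}\lambda_e(X_e)+\sum_{\rho\in Y_u}\mu_u(\rho)=C.\]
The first sum has absolute value less than $B^8$. The left side is therefore less than $C$ if $Y_u$ is empty and greater than $C$ if $|Y_u|\ge2$. If $Y_u=\{\rho\}$, the equation becomes
\[\sum_{e\ni u}\sigma_{u,e}\left((|X_e|-1)B^{2c(e)}+\Bigl(\sum_{x\in X_e}x-\rho(e)\Bigr)B^{2c(e)+1}\right)=0.\]
The powers of $B$ here are distinct, and their coefficients have absolute value less than $B$. The lowest nonzero coefficient would have to be divisible by $B$, so all coefficients vanish. This says that $X_e=\{\rho(e)\}$ for every $e\ni u$. Thus the terms with the required exponents correspond to the solutions, and each has coefficient $(-\theta)^{E+M}$.
\end{proof}

\subsection{Posets of small width}
\label{smallwidth}
\hspace*{\fill} \\
A poset of small width has no room to hold all of the factors of $F_1$ side by side. We instead multiply by them one at a time, using differential operators in a small number of variables. Throughout this subsection $p$ is a prime, and $\partial_i^{(a)}=\frac1{a!}(\partial/\partial x_i)^a$. This operator preserves polynomials with integer coefficients.

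\begin{defn}
A \emph{step} on $w$ variables is an operator on $\mathbb Z[x_1,\ldots,x_w]$ of the form
\[f\mapsto\partial_i^{(a)}\bigl((x_i-x_j)^cf\bigr),\]
where $i\ne j$ and $0\le a,c\le p-1$. A \emph{program} is a composition of steps in which the sum of the exponents $a$ equals the sum of the exponents $c$. Its \emph{value} is the result of applying it to $1$, which is an integer by homogeneity.
\end{defn}

Let $G_{ij}(n)$ denote the step with $a=c=n$. The next lemma is where the evaluation at $-1$ enters.

\begin{lem}
\label{gates}
Let $f\in\mathbb F_p[x_1,\ldots,x_w]$.
\begin{enumerate}
\item[(i)] If $\deg f\le p-1$, then $G_{ij}(p-1)f$ is the result of substituting $x_j$ for $x_i$ in $f$.
\item[(ii)] If $\deg f\le p-2$, then $(x_i-x_j)G_{ij}(1)^{p-2}f$ is the formal integral of $f$ in the $i$th variable from $x_j$ to $x_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $f=\sum_s(x_i-x_j)^sh_s$, where the $h_s$ do not involve $x_i$. Then
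\[G_{ij}(n)f=\sum_s\binom{n+s}s(x_i-x_j)^sh_s.\]
For $0<s<p$, we have $\binom{p-1+s}s\equiv\binom{-1+s}s=0\pmod p$. Hence $G_{ij}(p-1)f=h_0$, proving (i). The operator $G_{ij}(1)^{p-2}$ multiplies the $s$th term by $(s+1)^{p-2}$, which equals $1/(s+1)$ in $\mathbb F_p$ for $s\le p-2$. This proves (ii).
\end{proof}

\begin{lem}
\label{toprogram}
In the setting of Lemma \ref{tobinom}, suppose that $b_\infty=d-\sum_ub_u$ is nonnegative and that $p>d$. One can construct, in time polynomial in $kmqp$, a program on $k+4$ variables whose value is congruent modulo $p$ to
\[(-1)^{E+M}Z\prod_{(u,v,j)\in\mathcal B}j^{-1}.\]
\end{lem}

\begin{proof}
Since $F_1$ is homogeneous of degree $d$, its coefficient of $t_1^{b_1}\cdots t_M^{b_M}t_\infty^{b_\infty}$ is $(-1)^{E+M}Z$. Name the variables $x_0,\ldots,x_k,x_\infty,x_\circ,x_*$. For $u\in[M]$, let $\bar u\in\{0,\ldots,k\}$ be the residue of $u$ modulo $k+1$, and let $\bar\infty=\infty$. We represent $t_u$ by $x_{\bar u}-x_\circ$. Any $k+1$ consecutive variables $t_u$, together with $t_\infty$, are then represented by independent linear forms. We work over $\mathbb F_p$ and use two routines on a polynomial $f$ in these forms.

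The first routine multiplies $f$ by $(t_v^j-t_u^j)/j$. Multiply by $(x_*-x_\circ)^{j-1}$, apply $G_{*\bar u}(1)$ a total of $p-2$ times, and multiply by $x_*-x_{\bar u}$. Since $f$ does not involve $x_*$, Lemma \ref{gates}(ii) shows that the result is
\[f\cdot\frac{(x_*-x_\circ)^j-(x_{\bar u}-x_\circ)^j}j.\]
Applying $G_{*\bar v}(p-1)$ now replaces $x_*$ by $x_{\bar v}$, by Lemma \ref{gates}(i).

The second routine replaces $f$ by its coefficient of $t_u^{b_u}$. Apply $\partial_{\bar u}^{(b_u)}$, which differentiates with respect to $t_u$, and then $G_{\bar u\circ}(p-1)$, which sets $t_u=0$.

Start with $f=1$. For $u=1,\ldots,M$ in turn, run the first routine for each triple beginning with $u$, and then run the second routine for $t_u$. Finally, run the second routine for $t_\infty$. By Lemma \ref{tobinom}(i), only $t_u,\ldots,t_{u+k}$ and $t_\infty$ occur during stage $u$, and no factor of a later stage involves $t_u$. The routines therefore compute the desired coefficient of $F_1$ divided by $\prod j$.

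Between steps the degree never exceeds $d$, and it is at most $d-1$ whenever we integrate, so the uses of Lemma \ref{gates} are valid. All exponents in the steps are at most $p-1$. The sum of $c-a$ over all steps is $d-\sum_ub_u-b_\infty=0$, so we have a program.
\end{proof}

It remains to realize a program by a poset. The number of variables will control the width, however many steps there are.

\begin{lem}
\label{toposet}
Given a program with $L\ge1$ steps on $w$ variables, one can construct, in time polynomial in $Lwp$, a poset $P$ and an integer $\kappa$ such that $\kappa e(P)$ is congruent modulo $p$ to the value of the program. The width of $P$ is at most $w+1$, and its cover graph has treewidth at most $w$.
\end{lem}

\begin{proof}
Write the program as $S_1\circ\cdots\circ S_L$, where $S_\ell$ has indices $i_\ell,j_\ell$ and exponents $a_\ell,c_\ell$. Let $a_{\ell,i}=a_\ell$ if $i=i_\ell$ and $a_{\ell,i}=0$ otherwise. Begin with a chain $0<1<\cdots<r$, where $r=Lw$, which we call the \emph{spine}. For $\ell\in[L]$ and $i\in[w]$, write $(\ell,i)$ for the spine element $(\ell-1)w+i$, and let $(0,i)=0$. We insert the following chains of new elements, each lying strictly between its two endpoints:
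\begin{itemize}
\item for all $\ell$ and $i$, a chain of $p-1-a_{\ell,i}$ elements between $(\ell-1,i)$ and $(\ell,i)$;
\item for all $\ell$, a chain of $c_\ell$ elements between $(\ell,i_\ell)$ and $(\ell,j_\ell)$.
\end{itemize}
Let $P$ be the poset generated by these relations.

For fixed $i$, the elements $(\ell,i)$ and the chains of the first kind joining them form one chain of $P$. The chains of the second kind together form one more. Hence the width is at most $w+1$. The cover graph is a subgraph of a subdivision of a multigraph on $\{0,\ldots,r\}$ whose edges join numbers differing by at most $w$. Such a multigraph has treewidth at most $w$, and subdividing edges preserves this bound since $w\ge2$.

Let $P^\circ$ be obtained by inserting antichains in place of the chains. By symmetry, $e(P^\circ)=Ke(P)$, where $K$ is the product of the factorials of their sizes. Introduce a variable $g_v$ for the gap between the spine elements $v-1$ and $v$, and let $T_v=g_1+\cdots+g_v$, with $T_0=0$. Let $H$ be the product of $T_v-T_u$ over all new elements, where $u<v$ are the endpoints between which the element was inserted. A linear extension of $P^\circ$ assigns each new element to an allowed gap and then orders each gap arbitrarily, so
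\[e(P^\circ)=\sum_\alpha\alpha_1!\cdots\alpha_r!\,[g^\alpha]H.\]
Because $\sum a_\ell=\sum c_\ell$, the polynomial $H$ is homogeneous of degree $r(p-1)$. Every exponent vector other than $(p-1,\ldots,p-1)$ thus has an entry of at least $p$ and contributes $0$ modulo $p$. Wilson's theorem gives
\begin{equation}
\label{fieldsum}
e(P^\circ)\equiv(-1)^r[g_1^{p-1}\cdots g_r^{p-1}]H\equiv\sum_{g\in\mathbb F_p^r}H(g)\pmod p.
\end{equation}
The second congruence is the identity familiar from the Chevalley--Warning theorem. It holds because $\sum_{y\in\mathbb F_p}y^s$ is $-1$ when $s$ is a positive multiple of $p-1$ and is $0$ otherwise.

The last sum in (\ref{fieldsum}) is unchanged by an invertible linear change of variables. We pass to the variables $z_{\ell,i}=T_{(\ell,i)}-T_{(\ell-1,i)}$, from which we recover $T_{(\ell,i)}=z_{1,i}+\cdots+z_{\ell,i}$. In these variables,
\[H=\eta\prod_{\ell,i}z_{\ell,i}^{p-1-a_{\ell,i}}\prod_{\ell=1}^LD_\ell,\qquad D_\ell=\bigl(T_{(\ell,i_\ell)}-T_{(\ell,j_\ell)}\bigr)^{c_\ell},\]
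where $\eta$ is the product of $(-1)^{c_\ell}$ over the $\ell$ with $i_\ell<j_\ell$. Using the same identity in the new variables, we obtain
\[e(P^\circ)\equiv(-1)^r\eta\,\Bigl[\prod_{\ell,i}z_{\ell,i}^{a_{\ell,i}}\Bigr]D_1\cdots D_L\pmod p.\]

We claim that this coefficient is the value of the program. Let $f_{L+1}=1$ and $f_\ell=S_\ell f_{\ell+1}$, and write $\mathbf T_\ell=(T_{(\ell,1)},\ldots,T_{(\ell,w)})$. Since $\mathbf T_\ell=\mathbf T_{\ell-1}+(z_{\ell,1},\ldots,z_{\ell,w})$, Taylor's formula gives
\[\Bigl[\prod_iz_{\ell,i}^{a_{\ell,i}}\Bigr]D_\ell\,f_{\ell+1}(\mathbf T_\ell)=f_\ell(\mathbf T_{\ell-1}).\]
The factors $D_1,\ldots,D_{\ell-1}$ do not involve the variables $z_{\ell,i}$. Applying this identity for $\ell=L,\ldots,1$ therefore leaves $f_1(\mathbf T_0)$, which is the value. The lemma follows with $\kappa=(-1)^r\eta K$.
\end{proof}

\begin{exmp}
Take $p=3$, $w=2$, and the single step $G_{12}(1)$, which has value $1$. The spine is $0<1<2$. We insert one element between $0$ and $1$, a chain of two elements between $0$ and $2$, and one element between $1$ and $2$. Then $e(P)=\binom52=10$ and $\kappa=-2$, and indeed $-20\equiv1\pmod3$.
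\end{exmp}

\begin{proof}[Proof of Theorem \ref{width}]
Take a grid system with $k$ rows and apply Lemma \ref{tobinom}. If $\sum_ub_u>d$, then $Z=0$. Otherwise, for each prime $p>d$, Lemmas \ref{toprogram} and \ref{toposet} determine $Z$ modulo $p$ from $e(P)$ for a single poset $P$. This poset has width at most $k+5$, and its cover graph has treewidth at most $k+4$. Since $0\le Z\le q^E$, the first $\lceil E\log_2q\rceil+1$ primes greater than $d$ determine $Z$ by the Chinese remainder theorem. By Chebyshev's estimates, these primes are bounded by a polynomial in $kmq$. The whole reduction therefore takes polynomial time.

By Lemma \ref{togrid}(ii), we can thus count the satisfying assignments of a formula with exactly $k$ true variables in polynomial time, using queries for which the width and the treewidth of the cover graph sum to at most $2k+11$. The hardness for $\#\W[t]$ follows from Theorem \ref{known}(ii).

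The $k$-cliques of an $N$-vertex graph are the assignments with $k$ true variables satisfying the conjunction of $\neg x\vee\neg y$ over all pairs of distinct nonadjacent vertices. For this formula, the queries have size $N^{O(1)}$ with an exponent independent of $k$. An algorithm running in time $f(w)|P|^{o(w)}$ would then contradict Theorem \ref{known}(iii).
\end{proof}

\subsection{Posets of small treedepth}
\label{smalldepth}
\hspace*{\fill} \\
Once the width is unrestricted, we can give each factor of $F_\theta$ its own gadget. To extract the coefficient, we attach $n$ elements below each of $M$ distinguished elements and let $n$ approach a negative integer.

\begin{lem}
\label{pole}
Let $H\in\mathbb Q[t_1,\ldots,t_M]$ have degree at most $D$, and for integers $n\ge0$ let
\[V(n)=\int_{0\le t_1\le\cdots\le t_M\le1}(t_1\cdots t_M)^nH\,dt.\]
Then $V$ is a rational function of $n$, and its product with $Q(n)=\prod_{i=1}^M\prod_{s=0}^D(i(n+1)+s)$ is a polynomial of degree at most $MD$. For every integer $N\ge0$,
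\[\lim_{n\to-N-1}(n+N+1)^MV(n)=\frac1{M!}[t_1^N\cdots t_M^N]H.\]
\end{lem}

\begin{proof}
By linearity, we may assume that $H=t^a$. Integrating $t_1,\ldots,t_M$ in turn gives
\[V(n)=\prod_{i=1}^M\frac1{i(n+1)+a_1+\cdots+a_i},\]
which proves the first claim. The $i$th denominator vanishes at $n=-N-1$ exactly when $a_1+\cdots+a_i=iN$. The pole there has order less than $M$ unless every $a_i$ equals $N$, in which case $V(n)=(n+N+1)^{-M}/M!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{depth}]
By Theorem \ref{known}(i) and Lemma \ref{togrid}(i), it suffices to compute $Z$ for a grid system with $M=k^2$ vertices. Take $\mathcal B$ and $b_1,\ldots,b_M$ from Lemma \ref{tobinom}. Let $s_u$ be the sum of $j$ over the triples $(u,v,j)$ beginning with $u$, and let $N=\max_u(b_u+s_u)$. For $n\ge0$, build a poset $P_n$ from a chain $c_1<\cdots<c_M$ as follows.
\begin{itemize}
\item For each $(u,v,j)\in\mathcal B$, add elements $y<z$ with $y<c_u$, and with $z<c_v$ if $v\ne\infty$. Add $j-1$ new minimal elements below $y$ and another $j-1$ below $z$. We call these $2j$ elements a \emph{gadget}.
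\item For each $u$, add $n+N-b_u-s_u$ new minimal elements below $c_u$.
\end{itemize}
No new element lies above any $c_u$, so two new elements can be comparable only if they belong to the same gadget. After deleting $c_1,\ldots,c_M$, each component of the comparability graph is thus a single vertex or a gadget. Deleting $y$ and $z$ from a gadget leaves no edges. Hence the comparability graph has treedepth at most $M+3$.

We now compute the volume of the order-preserving maps $P_n\to[0,1]$. Fix the images $t_1\le\cdots\le t_M$ of $c_1,\ldots,c_M$, and set $t_\infty=1$. The gadget of $(u,v,j)$ contributes the factor
\[\int_0^{t_u}y^{j-1}\int_y^{t_v}z^{j-1}\,dz\,dy=\frac{t_u^j}{j^2}\Bigl(t_v^j-\frac12t_u^j\Bigr),\]
and each element added directly below $c_u$ in the second item contributes $t_u$. Therefore
\[\frac{e(P_n)}{|P_n|!}\prod_{(u,v,j)\in\mathcal B}j^2=V(n),\]
where $V$ is the function of Lemma \ref{pole} for $H=F_{1/2}|_{t_\infty=1}\prod_ut_u^{N-b_u}$. This polynomial has degree at most $D=d+MN$.

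The values $e(P_0),\ldots,e(P_{MD})$ determine the polynomial $QV$ by interpolation. We cancel the common powers of $n+N+1$ in $(n+N+1)^M(QV)/Q$ and substitute $n=-N-1$. By Lemmas \ref{pole} and \ref{tobinom}, the result is $(-1/2)^{E+M}Z/M!$. The number and sizes of the queries are polynomial in the size of the grid system, and so is the time needed for this exact arithmetic.
\end{proof}

\section{An Algorithm for Counting Linear Extensions}
\label{alg}

The gadgets of Subsection \ref{smalldepth} come in arbitrarily many shapes. Under the hypothesis of Theorem \ref{cover}, the number of shapes is bounded, and only their multiplicities can be large. We exploit this through a recurrence in Subsection \ref{rec} and return to posets in Subsection \ref{back}.

Throughout this section, $g_1,\ldots,g_r$ are variables, $\pi=g_1\cdots g_r$, and $\gamma=g_1+\cdots+g_r$.

\subsection{A recurrence for diagonal coefficients}
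\label{rec}
\hspace*{\fill} \\
Fix polynomials $h_1,\ldots,h_\ell\in\mathbb Q[g_1,\ldots,g_r]$ without constant term. Our goal is to compute $[\pi^N]\exp(\gamma)\prod_ih_i^{m_i}$ without expanding the product.

\begin{defn}
For indeterminates $s=(s_1,\ldots,s_\ell)$ and $z$, let $\Phi=\exp(\gamma)\prod_i(1+zh_i)^{s_i}$, expanded by the binomial series. Let $A_N=[\pi^N]\Phi\in\mathbb Q[s,z]$, with $A_N=0$ for $N<0$.
\end{defn}

Explicitly, summing over vectors $\mu$ of nonnegative integers,
\begin{equation}
\label{explicit}
A_N=\sum_{|\mu|\le rN}z^{|\mu|}\prod_i\binom{s_i}{\mu_i}\cdot[\pi^N]\exp(\gamma)\prod_ih_i^{\mu_i}.
\end{equation}
The existence of a recurrence for $A_N$ is a case of Lipshitz's theorem on diagonals \cite{L}; see also \cite{AZ}. We need to be able to compute the recurrence, so we include a proof. It combines the standard dimension count with a device of Wegschaider \cite{We}.

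\begin{lem}
\label{recurrence}
From $h_1,\ldots,h_\ell$, one can compute polynomials $p_0,\ldots,p_R\in\mathbb Q[\nu,s,z]$ with $p_0\ne0$ such that $\sum_{i=0}^Rp_i(N,s,z)A_{N-i}=0$ for all $N\ge0$.
\end{lem}

\begin{proof}
We work in the ring $\mathbb Q[s,z][[g_1,\ldots,g_r]][\pi^{-1}]$. Let $\Res$ denote the coefficient of $\pi^{-1}$, which vanishes on every partial derivative with respect to a variable $g_j$. For $\Psi_N=\Phi\pi^{-N-1}$, we have $\Res(\pi^i\Psi_N)=A_{N-i}$.

Let $\Delta=\pi\prod_i(1+zh_i)$, which is a unit in this ring, and let $\delta$ be its degree in $g$. Logarithmic differentiation shows that $\partial\Psi_N/\partial g_j$ is $\Psi_N/\Delta$ times a polynomial in $N,s,z,g$ of degree at most $\delta$ in $g$. By induction on $|\alpha|$, it follows that for $|\alpha|\le R$ and $0\le i\le R$,
\[\partial^\alpha(\pi^i\Psi_N)=\Psi_N\Delta^{-R}\,U_{\alpha,i}(N,s,z,g),\]
where $\partial^\alpha=\prod_j(\partial/\partial g_j)^{\alpha_j}$ and $U_{\alpha,i}\in\mathbb Q[\nu,s,z,g]$ has degree at most $(r+\delta)R$ in $g$.

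There are $(R+1)\binom{R+r}r$ pairs $(\alpha,i)$. The $U_{\alpha,i}$ lie in a space of dimension $\binom{(r+\delta)R+r}r$ over $\mathbb Q(\nu,s,z)$. The first number has degree $r+1$ in $R$ and the second has degree $r$, so we can choose $R$ for which the first is larger. Linear algebra then gives polynomials $p_{\alpha,i}\in\mathbb Q[\nu,s,z]$, not all zero, such that
\[\sum_{\alpha,i}p_{\alpha,i}(N,s,z)\,\partial^\alpha(\pi^i\Psi_N)=0\]
for every $N\ge0$.

Choose a componentwise minimal $\beta$ for which some $p_{\beta,i}$ is a nonzero polynomial. Multiply the last identity by $g^\beta$ and apply $\Res$. Integration by parts gives $\Res(g^\beta\partial^\alpha G)=(-1)^{|\alpha|}\Res(G\,\partial^\alpha g^\beta)$ for any $G$, and this vanishes unless $\alpha\le\beta$. By minimality, only $\alpha=\beta$ remains, so $\sum_ip_{\beta,i}(N,s,z)A_{N-i}=0$. Replacing $N$ by $N+i_0$, where $i_0$ is least with $p_{\beta,i_0}\ne0$, gives the lemma.
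\end{proof}

We cannot simply run this recurrence at $s=(m_1,\ldots,m_\ell)$, because $p_0$ may vanish there. Since $A_N$ is a polynomial in the multiplicities, we can perturb them and remove the perturbation at the end. Harvey used a different deformation for a similar purpose in \cite{H}.

\begin{lem}
\label{diagonal}
Given $h_1,\ldots,h_\ell$ and nonnegative integers $m_1,\ldots,m_\ell,d$ with $\sum_im_i\le d$, the numbers
\[[\pi^N]\exp(\gamma)\prod_ih_i^{m_i},\qquad0\le N\le d,\]
can be computed in time $C(d+2)^{O(1)}$. Here $C$ is computable from $h_1,\ldots,h_\ell$ and $r$, and the exponent is absolute.
\end{lem}

\begin{proof}
Compute the recurrence of Lemma \ref{recurrence}. Since $p_0\ne0$, we can compute $N_0$ such that $p_0(N,s,z)$ is a nonzero polynomial in $s,z$ for every integer $N>N_0$. Choose $B\ge2$ greater than the degree of $p_0$ in each $s_i$, and compute $A_0,\ldots,A_{N_0}$ from (\ref{explicit}). None of this depends on $d$ or the $m_i$.

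Now substitute $s_i=m_i+\varepsilon^{B^{i-1}}$ for a new indeterminate $\varepsilon$. This substitution is injective on polynomials of degree less than $B$ in each $s_i$, since the products $\prod_i(s_i-m_i)^{a_i}$ with all $a_i<B$ become distinct powers of $\varepsilon$. Thus $p_0(N,s,z)$ remains nonzero for $N>N_0$. The recurrence now determines the images of $A_0,\ldots,A_d$ in $\mathbb Q[\varepsilon,z]$, with one exact division for each $N>N_0$.

We bound these polynomials using (\ref{explicit}). The image of $A_N$ has degree at most $rN$ in $z$ and at most $rNB^\ell$ in $\varepsilon$. Let $D$ be a common denominator of the coefficients of the $h_i$, and let $K\ge1$ bound the sum of the absolute values of the coefficients of each $h_i$. The coefficients of the image have the common denominator $(rN)!\,N!^rD^{rN}$ and have absolute value at most $(rN+1)^\ell\bigl(K(d+rN+1)\bigr)^{rN}$. Their bit lengths are therefore at most $C(d+2)^2$ for a suitable $C$. Arithmetic with polynomials in two variables takes time polynomial in their degrees and bit lengths, which gives the stated running time.

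Finally, set $\varepsilon=0$ and take the coefficient of $z^{m_1+\cdots+m_\ell}$. Since $\binom{m_i}{\mu_i}=0$ for $\mu_i>m_i$, only the term $\mu=(m_1,\ldots,m_\ell)$ of (\ref{explicit}) remains, and it is the desired number.
\end{proof}

\subsection{From diagonal coefficients to linear extensions}
\label{back}
\hspace*{\fill} \\
As in the proof of Lemma \ref{toposet}, counting linear extensions amounts to summing the coefficients of a polynomial with the weights $a_1!\cdots a_r!$. If each gap already contained a chain of $n$ elements, the weight $a_j!$ would become $(n+1)\cdots(n+a_j)$. This suggests the following definition.

\begin{defn}
For a homogeneous polynomial $F\in\mathbb Q[g_1,\ldots,g_r]$ of degree $d$, let
\[\Pi_F(n)=\sum_a\bigl([g^a]F\bigr)\prod_{j=1}^r(n+1)(n+2)\cdots(n+a_j).\]
This is a polynomial in $n$ of degree at most $d$.
\end{defn}

\begin{lem}
\label{negative}
For every integer $N\ge0$, we have $\Pi_F(-N-1)=(-1)^dN!^r\,[\pi^N]\exp(\gamma)F$.
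\end{lem}

\begin{proof}
At $n=-N-1$, the product $(n+1)\cdots(n+a_j)$ is $(-1)^{a_j}N!/(N-a_j)!$ if $a_j\le N$ and is $0$ otherwise. In both cases it equals $(-1)^{a_j}N!\,[g_j^N]g_j^{a_j}\exp(g_j)$. Multiply over $j$ and sum over $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
We first find a set $X$ of at most $k$ vertices whose deletion leaves components of size at most $k$. Such a set meets every connected set of $k+1$ vertices. While a larger component remains, we choose a connected set of $k+1$ vertices in it and branch on which of them to delete. This search has at most $(k+1)^k$ branches.

Fix a total order on $X$ that respects the cover relations within $X$. There are at most $k!$ choices, so it suffices to count the linear extensions inducing this order. The order has $r=|X|+1$ gaps, including those at the two ends. For a component $Y$ of the cover graph with $X$ deleted, consider the total orders on $X\cup Y$ that extend the fixed order and respect every cover relation involving an element of $Y$. Let $h_Y$ be the sum of $\prod_jg_j^{a_j}/a_j!$ over these orders, where $a_j$ is the number of elements of $Y$ in the $j$th gap. Then $h_Y$ is homogeneous of degree $|Y|\in[k]$, and its coefficients are integer multiples of $1/k!$ between $0$ and $k!$. It therefore belongs to a finite set of polynomials that is computable from $k$.

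No cover relation joins two different components. A linear extension is thus obtained by choosing one of these orders for each $Y$ and then shuffling the components within each gap. If $Y$ has $a_{Y,j}$ elements in the $j$th gap, that gap has $(\sum_Ya_{Y,j})!/\prod_Ya_{Y,j}!$ shuffles. The count we want is therefore $\Pi_F(0)$, where $F=\prod_Yh_Y$ has degree $d=|P|-|X|$.

Grouping equal factors gives $F=\prod_{i=1}^\ell h_i^{m_i}$ with $\sum_im_i\le d$, where the distinct $h_i$ come from the finite set above. Lemmas \ref{diagonal} and \ref{negative} give $\Pi_F(-1),\ldots,\Pi_F(-d-1)$ in time $f(k)|P|^{O(1)}$. These $d+1$ values determine $\Pi_F(0)$ by interpolation.

For the last statement of the theorem, note that deleting a vertex cover leaves components of size one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{class}]
The cover graph is a subgraph of the comparability graph, so Theorem \ref{cover} handles both vertex cover numbers. A chain of $h$ elements is a clique in the comparability graph and lies on a path with at least $h$ vertices in the cover graph. Hence the height is at most one more than the treewidth of the comparability graph, and it is less than $2^t$ if either graph has treedepth $t$. Since $|P|$ is at most the product of the width and the height, the parameter bounds $|P|$ in the second tractable case.

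Now let $S$ be any other set. If $S$ contains the width, its other members can only be the dimension and the treewidth of the cover graph. The dimension is at most the width, so Theorem \ref{width} applies. If $S$ does not contain the width, then each of its members is bounded by a computable function of the treedepth of the comparability graph. For the dimension, this uses the result of \cite{J} quoted in Section \ref{def}. Theorem \ref{depth} then applies.
\end{proof}

\end{document}
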